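\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\ls{\lesssim}

\newtheorem{theo}{\textsc{Theorem}}
\newtheorem{lem}[theo]{\textsc{Lemma}}
\newtheorem{propo}[theo]{\textsc{Proposition}}
\numberwithin{equation}{section}

\title{A short proof of the sharp endpoint estimates for Riesz transforms associated with the Laplacian with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} Li and Sj\"ogren found the sharp endpoint estimates at $p=1$ for the Riesz transforms of all orders associated with $\Delta+2v\cdot\nabla$ and the measure $e^{2\langle v,x\rangle}dx$ in $\R^n$. We give a short proof of their theorem. The derivatives of the heat kernel are dominated by means of a second semigroup, whose Green operator is of weak type $(1,1)$ by a truncation argument. Sharpness is read off from a value of a Fourier multiplier. Neither asymptotics of the Riesz kernels nor a covering argument at infinity is needed. The method also gives their sharp estimates for Littlewood-Paley-Stein functions.

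\section{Introduction}

Fix a nonzero vector $v\in\R^n$, $n\ge1$, and equip $\R^n$ with the measure $d\mu(x)=e^{2\langle v,x\rangle}dx$. The Laplacian with drift
\[
\Delta_v=\Delta+2v\cdot\nabla
\]
is self-adjoint in $L^2(\mu)$. The measure of a ball grows exponentially with the radius, so the classical theory of singular integrals applies only at small scales. Weak type will refer to $\mu$ unless Lebesgue measure is mentioned.

The $L^p(\mu)$ boundedness of $\nabla^k(-\Delta_v)^{-k/2}$ for $1<p<\infty$ is due to Lohou\'e and Mustapha \cite{LM}, and the weak type $(1,1)$ for $k=1$ to Li, Sj\"ogren and Wu \cite{LSW}. Li and Sj\"ogren \cite{LS} then settled the endpoint problem for every order. Recently, Mukherjee \cite{M} obtained a dimension-free constant for $k=1$ by the obstacle method of Ouyang, Spector and Stockdale \cite{OSS}. Abstract forms of that method are given by Ouhabaz \cite{O} and by Ba\~nuelos, Hormozi and Volberg \cite{BHV}, who build on work of Br\'ezis and Strauss \cite{BS}. These criteria concern a local operator composed with $B^{-1}$, where $e^{-tB}$ is contractive in $L^1$. The choice $B=(-\Delta_v)^{k/2}$ is admissible for $k\le2$. For general $k$, we know of no proof other than that in \cite{LS}.

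Let $D=\sum_{|\alpha|=k}a_\alpha\partial^\alpha\ne0$ have constant coefficients and order $k\ge1$, and set
\[
R_D=D(-\Delta_v)^{-k/2}.
\]
The order $q$ of $D$ in the direction $v$ is defined by
\begin{equation}\label{q}
D=\sum_{j=0}^q\partial_v^j\,D'_{k-j},\qquad D'_{k-q}\ne0,
\end{equation}
where $D'_{k-j}$ is homogeneous of order $k-j$ and acts in the variables orthogonal to $v$. With $\Phi_\beta(\tau)=\tau(1+\ln^+\tau)^\beta$, we say that an operator $T$ satisfies \eqref{E} if, for some constant $C$,
\begin{equation}\label{E}
\mu\{|Tf|>\lambda\}\le C\int\Phi_\beta\Big(\frac{|f|}{\lambda}\Big)\,d\mu
\tag{$E_\beta$}
\end{equation}
for all $\lambda>0$ and all $f\in L(1+\ln^+L)^\beta(\mu)$. Thus $(E_0)$ is the weak type $(1,1)$, and the condition becomes weaker as $\beta$ increases.

Our aim is to prove the following result, which is \cite[Theorem 1]{LS}.

\begin{theo}\label{T1}
For $\beta\ge0$, the operator $R_D$ satisfies \eqref{E} if and only if $\beta\ge q/2-1$. In other words, $R_D$ is of weak type $(1,1)$ precisely when $q\le2$, and for $q\ge3$ it satisfies \eqref{E} with $\beta=q/2-1$ and $C=C(v,D)$, but with no smaller exponent.
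\end{theo}

A little more work gives Theorems 2 and 3 of \cite{LS} as well. Writing $|\cdot|_r$ for the norm in $L^r((0,\infty),dt/t)$, let for $k\ge1$
\begin{gather*}
\mathcal H_Df=\big|t^{k/2}De^{t\Delta_v}f\big|_2,\qquad
h_kf=\big|t^k\partial_t^ke^{t\Delta_v}f\big|_2,\qquad
H_kf=\big|t^k\partial_t^ke^{t\Delta_v}f\big|_\infty,\\
\mathcal G_Df=\big|t^kDe^{-t\sqrt{-\Delta_v}}f\big|_2,\qquad
g_kf=\big|t^k\partial_t^ke^{-t\sqrt{-\Delta_v}}f\big|_2 .
\end{gather*}

\begin{theo}\label{T2}
Let $\beta\ge0$.

\noindent{\rm\bf(a)} The operators $\mathcal H_D$, $h_k$ and $H_k$ satisfy \eqref{E} if and only if $\beta\ge\frac q2-\frac34$, $\beta\ge\frac k2-\frac34$ and $\beta\ge\frac k2-\frac12$, respectively.

\noindent{\rm\bf(b)} The operator $\mathcal G_D$ satisfies \eqref{E} if and only if $\beta\ge\frac q2-1$. Each $g_k$ is of weak type $(1,1)$.
\end{theo}

In \cite{LS}, Theorem \ref{T1} rests on upper and lower estimates of the kernel of $R_D$, obtained from Hermite expansions and asymptotics of Bessel integrals. The part at infinity is then treated by a recursive selection of lattice cubes and a summation in weak $L^1$.

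We replace these steps by two observations. First, the derivatives of the heat kernel are dominated, up to a power of $t$, by the kernel of a semigroup that is still contractive in $L^1(\mu)$ and still decays exponentially in $L^2(\mu)$. These two properties alone give its Green operator weak type $(1,1)$. Second, \eqref{E} limits the growth of the $L^p(\mu)$ norm of $R_D$ as $p\to1$, and this norm is at least the supremum of an explicit multiplier.

Several ingredients are borrowed. The weak type of such a Green operator is also a special case of \cite[Section 3.2]{BHV}. We prove it directly by testing an equation against a truncation of its solution, a standard device for elliptic equations with $L^1$ data; see \cite{BB}. The local part is handled by the usual localization, as in \cite{LS}, and the idea of deducing the logarithmic estimate from the weak type comes from \cite[Proposition 10]{LS}. Evaluating a multiplier at complex frequencies depending on $p$ is familiar from Clerc and Stein \cite{CS} and, for operators with drift, from Hebisch, Mauceri and Meda \cite{HMM}.

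Section \ref{s2} introduces the dominating semigroup, and Theorem \ref{T1} is proved in Section \ref{s3}. Sections \ref{s4} and \ref{s5} serve only for Theorem \ref{T2}.

\subsection{Notation and standard facts}

A rotation and a dilation reduce everything to $v=e_1$; they preserve $k$ and $q$ and multiply the measure by a constant. We write $x=(x_1,x')$, $\alpha=(\alpha_1,\alpha')$, $L=-\Delta_{e_1}$ and $D(\zeta)=\sum a_\alpha\zeta^\alpha$. When $n=1$, the primed variables are absent and $q=k$. The norm in $L^p(\mu)$ is $\|\cdot\|_p$, whereas convolutions and the Fourier transform $\widehat f(\xi)=\int f(x)e^{-i\langle x,\xi\rangle}dx$ are taken with Lebesgue measure. The constants implicit in $\ls$ and $\sim$ may depend on $n$, $k$, $D$, $\beta$ and, when \eqref{E} is assumed, on its constant.

Let $W_t(z)=(4\pi t)^{-n/2}e^{-|z|^2/4t}$. Since $e^{x_1}Le^{-x_1}=1-\Delta$, we have $e^{-tL}f=p_t*f$ with
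\begin{equation}\label{pt}
p_t(z)=e^{-z_1-t}\,W_t(z)=e^{-2z_1}\,W_t(z-2te_1),
\end{equation}
and
\begin{equation}\label{RD}
R_Df=\frac1{\Gamma(k/2)}\,D\int_0^\infty t^{k/2}\,p_t*f\,\frac{dt}t .
\end{equation}
For real $s$, the Fourier transform of $e^{sz_1}p_t(z)$ is $e^{-t\sigma_s(\xi)}$, where
\[
\sigma_s(\xi)=|\xi|^2+s(2-s)+2i(s-1)\xi_1 .
\]
Let $f$ be in the space $L_c^\infty$ of bounded functions with compact support. For $0<s<2$, the integral in \eqref{RD} then converges in $L^2(e^{2sx_1}dx)$, and
\begin{equation}\label{ms}
\big(e^{sx_1}R_Df\big)^\wedge=m_s\,\big(e^{sx_1}f\big)^\wedge,
\qquad m_s(\xi)=\frac{D(i\xi-se_1)}{\sigma_s(\xi)^{k/2}} .
\end{equation}
Each $m_s$ is bounded and continuous. The case $s=1$ shows that $R_D$ is bounded on $L^2(\mu)$.

It is enough to prove \eqref{E} for $f\in L_c^\infty$. Indeed, for a general $f$ put $f_j=f\chi_{\{|f|\le j,\,|x|\le j\}}$. By \eqref{E} and dominated convergence, $R_Df_j$ is a Cauchy sequence in measure. Its limit defines $R_Df$, consistently with the definition in $L^2(\mu)$, and Fatou's lemma gives \eqref{E} for $f$.

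We use two textbook results.

\begin{itemize}
\item[(CZ)] Let $T$ be linear and bounded on $L^2(dx)$. Suppose that $Tf=K*f$ off the support of $f$ when this support is compact, where $|K(z)|+|z||\nabla K(z)|\le C|z|^{-n}$. Then $T$ is of weak type $(1,1)$ for Lebesgue measure. This remains true if $K$ and $Tf$ take values in a Hilbert space. See \cite[Chapter 5]{Du}.
\item[(M)] If $m$ is bounded and continuous and $1<p<\infty$, the operator with Fourier multiplier $m$ has norm at least $\sup|m|$ on $L^p(dx)$. See \cite[Section 2.5]{G}.
\end{itemize}

\section{Estimates of the heat kernel}\label{s2}

We widen the last Gaussian in \eqref{pt} slightly, keeping its centre, and define
\[
\phi_t(z)=e^{-2z_1}\,W_{3t/2}(z-2te_1),\qquad S_tf=\phi_t*f .
\]

\begin{lem}\label{L}
The $S_t$ form a semigroup of positivity preserving operators, and
\begin{equation}\label{St}
\|S_tf\|_1\le\|f\|_1,\qquad \|S_tf\|_2\le e^{-t/2}\|f\|_2 .
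\end{equation}
For every multiindex $\alpha$ and every integer $j\ge0$,
\begin{equation}\label{dom}
t^{|\alpha|/2+j}\,|\partial^\alpha\partial_t^jp_t|\le C_{\alpha,j}\,(1+t)^{(\alpha_1+j)/2}\,\phi_t,\qquad t>0 .
\end{equation}
Moreover, $\phi_t\ls W_{2t}$ for $t\le1$.
\end{lem}

\noindent{\bf Proof.} The identity $W_a*W_b=W_{a+b}$ gives $\phi_t*\phi_u=\phi_{t+u}$. Translation by $z$ has norm $e^{2z_1/p}$ on $L^p(\mu)$, so \eqref{St} follows from
\[
\int\phi_t(z)e^{2z_1}dz=1,\qquad \int\phi_t(z)e^{z_1}dz=e^{-2t}e^{3t/2}.
\]
By \eqref{pt},
\[
\partial^\alpha\partial_t^jp_t(z)=e^{-2z_1}\Big[(\partial_1-2)^{\alpha_1}\,\partial_{z'}^{\alpha'}\,(\Delta-2\partial_1)^j\,W_t\Big](z-2te_1).
\]
The bracket is a linear combination of derivatives of $W_t$ of orders $\ell$ with $|\alpha'|+j\le\ell\le|\alpha|+2j$. Such a derivative is $t^{-\ell/2}W_t$ times a polynomial in $z/\sqrt t$, so its modulus is at most $Ct^{-\ell/2}W_{3t/2}$. This proves \eqref{dom}. Finally, $\phi_t(z)/W_{2t}(z)\ls\exp\big(\frac43|z|-\frac{|z|^2}{24t}\big)$, which is bounded for $t\le1$.
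\hfill$\Box$

\medskip

Now let $K_t=t^{k/2}Dp_t$. Every multiindex occurring in $D$ has $\alpha_1\le q$, so the lemma with $j=0$ gives
\begin{equation}\label{large}
|K_t|\ls t^{q/2}\phi_t,\qquad t\ge1 .
\end{equation}
Together with $|\widehat{p_t}(\xi)|=e^{-t|\xi|^2}$, it also gives
\begin{equation}\label{small}
|K_t|+\sqrt t\,|\nabla K_t|\ls W_{2t},\qquad
|\widehat{K_t}(\xi)|\ls\sqrt t\,|\xi|\,e^{-t|\xi|^2/2},\qquad t\le1 .
\end{equation}

\section{Proof of Theorem \ref{T1}}\label{s3}

Cut the integral \eqref{RD} at $t=1$, so that $\Gamma(k/2)R_D=R^{\rm loc}+R^\infty$.

We begin with $R^{\rm loc}$, the part where $t<1$. It has the Fourier multiplier $m=\int_0^1\widehat{K_t}\,dt/t$ and, away from the origin, the kernel $K=\int_0^1K_t\,dt/t$. Integration of \eqref{small} yields
\begin{equation}\label{cz}
|m(\xi)|\ls1,\qquad |K(z)|\ls|z|^{-n}e^{-|z|^2/16},\qquad|\nabla K(z)|\ls|z|^{-n-1}.
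\end{equation}
By (CZ), $R^{\rm loc}$ is of weak type $(1,1)$ for Lebesgue measure. To pass to $\mu$, consider the slabs $A_j=\{j\le x_1<j+1\}$ and $A_j^*=A_{j-1}\cup A_j\cup A_{j+1}$. On $A_j$,
\[
|R^{\rm loc}f|\le|R^{\rm loc}(f\chi_{A_j^*})|+\kappa*|f|,\qquad \kappa(z)=Ce^{-|z|^2/16}.
\]
Since $\|\kappa*|f|\|_1=\|\kappa\|_1\|f\|_1$ and the density of $\mu$ is comparable to $e^{2j}$ on $A_j^*$,
\[
\lambda\,\mu\{|R^{\rm loc}f|>2\lambda\}\ls\sum_{j\in\Z}e^{2j}\int_{A_j^*}|f|\,dx+\|f\|_1\ls\|f\|_1 .
\]
Thus $R^{\rm loc}$ is of weak type $(1,1)$.

For the other part, \eqref{large} shows that whenever $\beta\ge q/2-1$,
\[
|R^\infty f|=\Big|\int_1^\infty K_t*f\,\frac{dt}t\Big|\ls V_\beta f,
\qquad\text{where}\quad V_\beta f=\int_1^\infty t^\beta\,S_t|f|\,dt .
\]
As $\Phi_\beta(2\tau)\ls\Phi_\beta(\tau)$, the ``if'' part of Theorem \ref{T1} is reduced to the next proposition. Its proof uses only positivity, the semigroup law and \eqref{St}.

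\begin{propo}\label{P}
For every $\beta\ge0$, the operator $V_\beta$ satisfies \eqref{E}.
\end{propo}

\noindent{\bf Proof.} By homogeneity and monotone convergence, we may assume that $\lambda=1$ and $0\le f\in L_c^\infty$.

First let $\beta=0$. The function $u=V_0f$ is in $L^2(\mu)$ by \eqref{St}, and it satisfies
\[
u=F+S_1u,\qquad\text{where}\quad F=\int_1^2S_tf\,dt,\quad\|F\|_1\le\|f\|_1 .
\]
Write $u=w+b$ with $w=\min(u,1)$. Then $bw=b$, and $b\in L^1(\mu)$ because $0\le b\le u^2$. We multiply the equation by $w$ and integrate. From $0\le w\le1$ and \eqref{St}, we get
\[
\|w\|_2^2+\|b\|_1=\int(F+S_1w+S_1b)\,w\,d\mu
\le\|f\|_1+e^{-1/2}\|w\|_2^2+\|b\|_1 .
\]
The terms $\|b\|_1$ cancel, and therefore
\[
\mu\{u>1\}\le\|w\|_2^2\le(1-e^{-1/2})^{-1}\|f\|_1 .
\]

Now let $\beta>0$, and put $f_t=f\chi_{\{f\le e^{t/2}\}}$. At points where $f>e^{t/2}$, we have $t<2\ln f$. Hence $t^\beta f\le2^\beta\Phi_\beta(f)+t^\beta f_t$ everywhere, and
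\[
V_\beta f\le2^\beta\,V_0\big(\Phi_\beta(f)\big)+\int_1^\infty t^\beta S_tf_t\,dt .
\]
Here $\|S_tf_t\|_2\le e^{-t/2}\|f_t\|_2\le e^{-t/4}\|f\|_1^{1/2}$, so the last integral has $L^2(\mu)$ norm at most $C\|f\|_1^{1/2}$. Applying the case $\beta=0$ to the first term and Chebyshev's inequality to the second, we obtain
\[
\mu\{V_\beta f>1\}\ls\|\Phi_\beta(f)\|_1+\|f\|_1\le2\|\Phi_\beta(f)\|_1 ,
\]
as required.
\hfill$\Box$

\medskip

For the ``only if'' part, assume that $R_D$ satisfies \eqref{E} for some $\beta\ge0$. We compare two bounds for the norm $N_p$ of $R_D$ on $L^p(\mu)$, where $1<p\le3/2$.

The upper bound comes from Marcinkiewicz's argument. Splitting $f\in L_c^\infty$ at height $\lambda$ and using the $L^2(\mu)$ boundedness, we have
\[
\mu\{|R_Df|>2\lambda\}\ls\int_{|f|>\lambda}\Phi_\beta\Big(\frac{|f|}\lambda\Big)\,d\mu+\int_{|f|\le\lambda}\frac{|f|^2}{\lambda^2}\,d\mu .
\]
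Integrate against $\lambda^{p-1}d\lambda$ and substitute $\tau=|f|/\lambda$. The result is
\begin{equation}\label{upper}
N_p^p\ls\int_1^\infty(1+\ln\tau)^\beta\,\tau^{-p}\,d\tau+\int_0^1\tau^{1-p}\,d\tau\ls(p-1)^{-\beta-1},
\end{equation}
and so $N_p\ls(p-1)^{-\beta-1}$.

For the lower bound, take $s=2/p$. Multiplication by $e^{sx_1}$ is an isometry of $L^p(\mu)$ onto $L^p(dx)$, so \eqref{ms} and (M) imply $N_p\ge\sup|m_s|$. Fix $\omega\in\R^{n-1}$ with $D'_{k-q}(i\omega)\ne0$, and let $\varepsilon=\sqrt{s(2-s)}\sim\sqrt{p-1}$. Then $\sigma_s(0,\varepsilon\omega)=\varepsilon^2(1+|\omega|^2)$, and \eqref{q} gives
\begin{equation}\label{lower}
m_s(0,\varepsilon\omega)=(1+|\omega|^2)^{-k/2}\sum_{j=0}^q\Big(-\frac s\varepsilon\Big)^jD'_{k-j}(i\omega).
\end{equation}
As $p\to1$, the term $j=q$ dominates, so that $N_p\gtrsim(p-1)^{-q/2}$. The two bounds force $\beta+1\ge q/2$, which completes the proof of Theorem \ref{T1}.
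\hfill$\Box$

\medskip

\noindent{\bf Remark.} For $q\ge2$, the proof also shows that $N_p\sim(p-1)^{-q/2}$ as $p\to1$.

\section{Proof of Theorem \ref{T2} (a)}\label{s4}

From now on, $K_t$ is either $t^{k/2}Dp_t$ or $t^k\partial_t^kp_t$, and in the second case we put $q=k$. By Lemma \ref{L}, the estimates \eqref{large} and \eqref{small} hold in the second case too. For the Fourier transform, use that $\widehat{K_t}=(-t\sigma_0)^ke^{-t\sigma_0}$ and that $t|\sigma_0|\le t|\xi|^2+2\sqrt t\,|\xi|$ for $t\le1$. The three operators in (a) have the form
\[
Tf=|K_t*f|_r,\qquad r\in\{2,\infty\},
\]
and we must show that $T$ satisfies \eqref{E}, with $\beta\ge0$, exactly when
\[
\beta\ge\beta_0:=\frac{q-1}2-\frac1{2r}.
\]
By Fatou's lemma, it suffices here and in Section \ref{s5} to consider $f\in L_c^\infty$.

In view of \eqref{small}, the norms of $\widehat{K_t}(\xi)$, $K_t(z)$ and $\nabla K_t(z)$ in $L^r((0,1),dt/t)$ obey the three bounds \eqref{cz}. The part $t<1$ of $T$ is of weak type $(1,1)$ for Lebesgue measure. This follows from (CZ) if $r=2$, and if $r=\infty$, this part is controlled by the Hardy-Littlewood maximal function. The argument with slabs in Section \ref{s3} applies without change and gives the weak type for $\mu$.

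For $t\ge1$, \eqref{dom} shows that $|\partial_tK_t|\ls t^{(q-1)/2}\phi_t$. On $I_j=[j^2,(j+1)^2]$, $j\ge1$, we thus have
\[
\sup_{t\in I_j}|K_t|\le\int_{I_j}\Big(\frac{|K_t|}{|I_j|}+|\partial_tK_t|\Big)dt\ls\int_{I_j}t^{(q-1)/2}\phi_t\,dt .
\]
The $dt/t$ measure of $I_j$ is comparable to $t^{-1/2}$ for $t\in I_j$. Summing in $j$, we get
\[
\|K_t\|_{L^r((1,\infty),dt/t)}\ls\int_1^\infty t^{\beta_0}\phi_t\,dt .
\]
By Minkowski's inequality, the part $t\ge1$ of $Tf$ is controlled by $V_\beta f$ for $\beta\ge\beta_0$. Proposition \ref{P} now gives \eqref{E}.

Conversely, assume \eqref{E} and take $f=\chi_{B(0,1)}$. The norm $\|K_t*f\|_1$ majorizes the Fourier transform of $e^{2x_1}(K_t*f)$. The modulus of this transform is $|(e^{2x_1}f)^\wedge(\xi)|\,e^{-t|\xi|^2}$ times
\[
t^{k/2}|D(i\xi-2e_1)|\qquad\text{or}\qquad t^k\,\big||\xi|^2+2i\xi_1\big|^k,
\]
according to the choice of $K_t$. Taking $\xi=(0,\omega/\sqrt t)$ with $\omega$ as in \eqref{lower}, or $\xi=e_1/\sqrt t$, respectively, we find that $\|K_t*f\|_1\gtrsim t^{q/2}$ for large $t$.

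Let $B_t=B(2te_1,M\sqrt t)$. By \eqref{large}, the complement of $B_t$ contributes at most $Ct^{q/2}\int_{|z|>M-1}W_{3/2}(z)\,dz$ to this norm. We can thus fix $M$ so that, for large $t$,
\begin{equation}\label{mass}
\int_{B_t}|K_t*f|\,d\mu\gtrsim t^{q/2}.
\end{equation}
For large $N$, set
\[
\Omega=\bigcup_{N\le t\le2N}B_t,\qquad U=\|K_t*f\|_{L^r((N,2N),dt/t)}\le Tf .
\]
Then $\Omega\subset B(0,5N)\cap\{x_1>N\}$. It follows that $\mu(\Omega)\le e^{11N}$ and, by \eqref{large}, that $U\le CN^{q/2}e^{-2N}\le1$ on $\Omega$. Hence \eqref{E} implies
\[
\int_\Omega U\,d\mu\le1+\int_{e^{-11N}}^1\mu\{Tf>\lambda\}\,d\lambda\ls N^{\beta+1}.
\]
For a given $x$, the set of $t\in(N,2N)$ with $x\in B_t$ has $dt/t$ measure at most $CN^{-1/2}$. Integrating \eqref{mass} against $dt/t$ over $(N,2N)$ and using H\"older's inequality in $t$, we conclude that
\[
N^{q/2}\ls N^{-\frac12+\frac1{2r}}\int_\Omega U\,d\mu\ls N^{\beta+\frac12+\frac1{2r}} .
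\]
Letting $N\to\infty$ gives $\beta\ge\beta_0$.
\hfill$\Box$

\section{Proof of Theorem \ref{T2} (b)}\label{s5}

We use subordination in the forms
\[
e^{-t\sqrt L}=\int_0^\infty\frac{t\,e^{-t^2/4u}}{2\sqrt{\pi u}}\,e^{-uL}\,\frac{du}u,
\qquad
\partial_te^{-t\sqrt L}=\int_0^\infty\frac{e^{-t^2/4u}}{\sqrt{\pi u}}\;u\partial_ue^{-uL}\,\frac{du}u .
\]
They show that both $\mathcal G_Df$ and $g_kf$ can be written as
\[
\Big|\int_0^\infty\psi\Big(\frac t{\sqrt u}\Big)\,K_u*f\,\frac{du}u\Big|_2 .
\]
For $\mathcal G_D$, we have $K_u=u^{k/2}Dp_u$ and $\psi(\tau)=(4\pi)^{-1/2}\tau^{k+1}e^{-\tau^2/4}$. For $g_k$, we have $K_u=u\partial_up_u$, so that $q=1$, and $\psi(\tau)=\pi^{-1/2}\tau^k(d/d\tau)^{k-1}e^{-\tau^2/4}$. In both cases, the norm $|\psi(\cdot/\sqrt u)|_2$ is finite and independent of $u$.

By Minkowski's inequality and \eqref{small}, the part $u<1$ has a multiplier and a kernel with values in $L^2(dt/t)$ which satisfy \eqref{cz}. It is therefore of weak type $(1,1)$, as in Section \ref{s3}. By \eqref{large}, the part $u\ge1$ is controlled by $V_\beta f$ for $\beta\ge q/2-1$. Proposition \ref{P} gives the positive assertions in (b).

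Finally, suppose that $\mathcal G_D$ satisfies \eqref{E}, and consider for $\varepsilon>0$ the linear operator
\[
T_\varepsilon=\int_{1/\varepsilon}^{2/\varepsilon}t^kDe^{-t\sqrt L}\,\frac{dt}t .
\]
Since $|T_\varepsilon f|\le\mathcal G_Df$, it satisfies \eqref{E} uniformly in $\varepsilon$. By subordination, \eqref{ms} holds for $T_\varepsilon$ with $m_s$ replaced by $m_s\theta_s$, where
\[
\theta_s=\int_{1/\varepsilon}^{2/\varepsilon}\big(t\sqrt{\sigma_s}\big)^k\,e^{-t\sqrt{\sigma_s}}\,\frac{dt}t .
\]
As $0\le\theta_1\le\Gamma(k)$, the $T_\varepsilon$ are uniformly bounded on $L^2(\mu)$, and so their norms on $L^p(\mu)$ obey \eqref{upper}. With $s$, $\varepsilon$ and $\omega$ as in \eqref{lower}, the value $\theta_s(0,\varepsilon\omega)$ is positive and independent of $p$. Thus (M) again yields $(p-1)^{-q/2}\ls(p-1)^{-\beta-1}$ as $p\to1$, and $\beta\ge q/2-1$.
\hfill$\Box$

\end{document}
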